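\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\title{The pointwise BBM formula for arbitrary mollifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a dimension to an arbitrary sequence of mollifiers and prove that it is the critical exponent for the almost everywhere form of the Bourgain--Brezis--Mironescu formula, with optimal logarithmic conditions at the threshold. We also characterize the sets along which BV functions, and functions with gradient in $L^{p,1}$, are almost everywhere differentiable.
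\end{abstract}

\section{Introduction}

Let $d\ge1$ and $1\le p<\infty$. By a \emph{sequence of mollifiers} we mean any sequence $\mu=(\mu_n)$ of Borel probability measures on $\{h\in\R^d:0<|h|\le1\}$ such that
\begin{equation}\label{moll}
\lim_{n\to\infty}\mu_n(\{|h|>\delta\})=0\quad\text{for all }\delta>0.
\end{equation}
No symmetry is required, and the measures may be singular. For a Borel function $u$, put
\[
D_{n,p}(u)(x)=\int\frac{|u(x+h)-u(x)|^p}{|h|^p}\,d\mu_n(h).
\]
By Fubini's theorem, changing $u$ on a null set changes $D_{n,p}(u)$ only on a null set. Let $X^p=W^{1,p}(\R^d)$ for $p>1$ and $X^1=BV(\R^d)$. We write $Du$ for the distributional gradient and $\nabla u$ for the density of its absolutely continuous part.

The formula of J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM}, completed by J.~D\'avila \cite{Da}, says that for radial mollifiers $\int D_{n,p}(u)$ tends to a constant multiple of $\int|Du|^p$. A.~Ponce \cite{Po} showed that symmetry can be dropped, the limit becoming anisotropic, and sharp conditions on the kernels are now known \cite{DDP,GS}.

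Much less is known about the functions $D_{n,p}(u)$ themselves. We say that $\mu$ satisfies the \emph{pointwise BBM formula} $(P_p)$ if, for every $u\in X^p_{loc}$,
\begin{equation}\label{P}
\lim_{n\to\infty}\int\frac{|u(x+h)-u(x)-\nabla u(x)\cdot h|^p}{|h|^p}\,d\mu_n(h)=0\quad\text{for a.e. }x\in\R^d.
\end{equation}
If the images of $\mu_n$ under $h\mapsto h/|h|$ converge weakly to $\sigma$, then \eqref{P} gives
\[
\lim_{n\to\infty}D_{n,p}(u)(x)=\int_{\mathbb S^{d-1}}|\nabla u(x)\cdot e|^p\,d\sigma(e)\quad\text{for a.e. }x\in\R^d.
\]
Property $(P_p)$ goes back to Calder\'on and Zygmund \cite{CZ} for averages over balls. It was proved by D.~Spector \cite{Sp} for radial non-increasing kernels and Sobolev functions, and by H.~Brezis and H.-M.~Nguyen \cite{BN} for all radial kernels, the BV case included.

Our purpose is to find out which mollifiers satisfy $(P_p)$. Let $\cD_l$, $l\in\Z$, be the family of half-open dyadic cubes of side $2^{-l}$, and let $A_k=\{2^{-k-1}<|h|\le2^{-k}\}$. Define, for $j\ge0$,
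\begin{equation}\label{N}
N_j=\sup_{k\ge0}\sum_{Q\in\cD_{k+j}}\sup_n\mu_n(Q\cap A_k),
\qquad
\dim\mu=\limsup_{j\to\infty}\frac{\log_2N_j}{j}\in[0,d].
\end{equation}
Roughly, $N_j$ counts the mollifiers that can be told apart in one annulus at relative resolution $2^{-j}$. The answer is as follows.

\begin{theorem}\label{thm1}
Let $d\ge1$, $p\ge1$, and let $\mu$ be any sequence of mollifiers. If $p>\dim\mu$, then $(P_p)$ holds. If $p<\dim\mu$, there exists $u\in W^{1,p}(\R^d)$ such that
\begin{equation}\label{div}
\limsup_{n\to\infty}D_{n,p}(u)(x)=+\infty\quad\text{for a.e. }x\in\R^d.
\end{equation}
\end{theorem}

\begin{remark}
Sums of the form \eqref{N} are known in information theory as Shtarkov sums \cite{Sh}. A dimension also governs the convergence of spherical means with restricted radii \cite{SWW}. Pointwise BBM limits for $C^1$ functions are studied in \cite{Wa}, and maximal averages of Sobolev functions over dilates of a $(d-1)$-dimensional measure in \cite{HL}. We know of no earlier criterion for $(P_p)$ with general mollifiers.
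\end{remark}

Theorem~\ref{thm1} follows at once from the first two parts of the next result, which locates the threshold exactly.

\begin{theorem}\label{thm2}
Let $d\ge1$ and $p\ge1$.
\begin{enumerate}
\item Property $(P_p)$ holds if, for some constant $K$,
\begin{equation}\label{suff}
N_j\le K(1+j)^{-p}\,2^{jp}\quad\text{for all }j\ge0.
\end{equation}
In this case $|\{\sup_nD_{n,p}(u)>t\}|\le Ct^{-1}\int|Du|^p$ for $u\in X^p$ and $t>0$.
\item There exists $u\in W^{1,p}(\R^d)$ satisfying \eqref{div} unless, for some constant $K$,
\begin{equation}\label{nec}
N_j\le K(1+j)\,2^{jp}\quad\text{for all }j\ge0.
\end{equation}
\end{enumerate}
For $1\le p<d$, neither condition can be improved:
\begin{enumerate}\setcounter{enumi}{2}
\item Given $1\le\omega_j\to\infty$, there are mollifiers with smooth densities such that $N_j\le C\omega_j(1+j)^{-p}2^{jp}$ and \eqref{div} holds for some $u\in W^{1,p}(\R^d)$.
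\item There are mollifiers satisfying $(P_p)$ with $\liminf_j N_j/(j2^{jp})>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Between \eqref{suff} and \eqref{nec} both behaviors occur, and we give no criterion for an individual sequence there. Radial mollifiers satisfy $N_j\le C2^j$, so Theorem~\ref{thm1} contains \cite[Theorem 1]{BN} for $p>1$. The radial case $p=1$ is recovered in Remark~\ref{rem-radial}.
\end{remark}

Above the threshold, and for $p>1$, the convergence is dominated.

\begin{proposition}\label{pro1}
Let $p>\max\{1,\dim\mu\}$. There is $C=C(d,p,\mu)$ such that
\[
\int_{\R^d}\sup_nD_{n,p}(u)\le C\int_{\R^d}|\nabla u|^p\quad\text{for all }u\in W^{1,p}(\R^d).
\]
\end{proposition}

Part 1 of Theorem~\ref{thm2} is proved in Section~\ref{sect-ae}, Proposition~\ref{pro1} in Section~\ref{sect-dom}, and parts 2--4 in Section~\ref{sect-div}.

\medskip
When the $\mu_n$ are Dirac masses, \eqref{P} is ordinary differentiability along a set of increments. For this question we obtain a necessary and sufficient condition. Let $Y^1=BV_{loc}(\R^d)$. For $p>1$, let $Y^p$ consist of the $u\in W^{1,p}_{loc}(\R^d)$ whose gradient is locally in the Lorentz space $L^{p,1}$. Denote by $u^+$ and $u^-$ the approximate upper and lower limits of $u$, which are defined at every point.

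\begin{theorem}\label{thm3}
Let $1\le p\le d$ and let $S\subset\R^d\setminus\{0\}$ accumulate at $0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $u\in Y^p$ and a.e. $x\in\R^d$,
\[
u^\pm(x+h)=u(x)+\nabla u(x)\cdot h+o(|h|)\quad\text{as }h\to0,\ h\in S.
\]
\item[(b)] There exist $K,r_0>0$ such that $S\cap B(0,r)$ can be covered by at most $K(r/\delta)^p$ balls of radius $\delta$ whenever $0<\delta<r<r_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $p=d$, $S=\R^d\setminus\{0\}$, is E.~Stein's differentiability theorem \cite{St2}. Taking $p=1$, a BV function is a.e. differentiable along any given regular $C^1$ arc issuing from the origin. Condition (b) plays the role of the Nagel--Stein condition \cite{NS} in Fatou's theorem.
\end{remark}

Theorem~\ref{thm3} is proved in Section~\ref{sect-set}. Section~\ref{sect-misc} contains applications. In particular, $(P_p)$ holds for all $p\ge1$ for fractional kernels with an arbitrary angular measure, while for $d\ge2$ it holds for all finite difference mollifiers if and only if $p>1$.

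\section{Convergence almost everywhere}\label{sect-ae}

The letters $C,c$ denote positive constants depending only on $d$, $p$, and the constant $K$ in force. We write $f_E$ for the mean of $f$ on $E$, $M$ for the Hardy--Littlewood maximal operator, and $\ell(Q)$ for the side of a cube $Q$. Variations and perimeters in a cube refer to its interior. Standard facts on Sobolev and BV functions can be found in \cite{EG}.

Three lemmas are needed. For a countable family $\mathcal F$ of finite measures and a Borel function $f\ge0$, set
\[
[f]_k=\Big(\int_{\R^d}\sup_{\nu\in\mathcal F}\int_{A_k}f(x+h)^p\,d\nu(h)\,dx\Big)^{1/p}.
\]
By Minkowski's inequality, $[\,\cdot\,]_k$ is countably subadditive. Unless otherwise stated, $\mathcal F=\{\mu_n\}$.

\begin{lemma}\label{lem-scale}
If $f\ge0$ is constant on each cube of $\cD_{k+j}$, then
\[
[f]_k^p\le2^d\|f\|_p^p\sum_{Q\in\cD_{k+j}}\sup_{\nu\in\mathcal F}\nu(Q\cap A_k).
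\]
\end{lemma}

\begin{proof}
The inner integral is at most $\sum_Q\nu(Q\cap A_k)\sup_{h\in Q}f(x+h)^p$, and for each $Q$,
\[
\int_{\R^d}\sup_{h\in Q}f(x+h)^p\,dx\le\sum_{P\in\cD_{k+j}}(f_P)^p\,|P-Q|=2^d\|f\|_p^p.\qedhere
\]
\end{proof}

The second lemma is a dyadic capacity estimate. For $p=1$ it is a form of Gustin's boxing inequality. Put $\theta=2^{-d-3}$.

\begin{lemma}\label{lem-cap}
Let $P$ be a dyadic cube and let $w\in X^p_{loc}$ satisfy $0\le w\le1$ and $w_P\le\theta$. There are numbers $a_Q\ge0$, indexed by the dyadic cubes $Q\subset P$ and vanishing when $w_Q<\theta$, such that
\[
\sum_Qa_Q\one_Q\ge1\ \text{ a.e. on }P\cap\{w=1\},
\qquad
\sum_Qa_Q^p\,\ell(Q)^{d-p}\le C\int_P|Dw|^p.
\]
\end{lemma}

\begin{proof}
Suppose that $p=1$. The coarea formula provides $\tau\in(1/4,1/2)$ such that $F=\{w>\tau\}$ satisfies $\operatorname{Per}(F;P)\le4\int_P|Dw|$. Also $|F\cap P|\le2^{-d-1}|P|$. Let $a_Q=1$ for the maximal cubes $Q\subset P$ with $|F\cap Q|>2^{-d-1}|Q|$, and $a_Q=0$ otherwise. These cubes are disjoint, cover almost all of $F\cap P$, and satisfy $w_Q\ge\theta$. By maximality $|F\cap Q|\le|Q|/2$, so the relative isoperimetric inequality gives $\ell(Q)^{d-1}\le C\operatorname{Per}(F;Q)$. Summing over $Q$ settles this case.

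Suppose that $p>1$ and set $g=|\nabla w|\one_P$. Let $y\in P$ be a Lebesgue point with $w(y)=1$, and let $Q'$ be the smallest dyadic cube containing $y$ with $w_{Q'}\le1/2$. Every dyadic $Q$ with $y\in Q\subset Q'$ has $w_Q\ge2^{-d-1}$. Telescoping along these cubes and using Poincar\'e's inequality, we get
\begin{equation}\label{chain}
\frac12\le C\sum_{y\in Q\subset P,\ w_Q\ge\theta}\ell(Q)g_Q.
\end{equation}
For $i\in\Z$, let $\cS_i$ consist of the maximal cubes among those $Q\subset P$ with $w_Q\ge\theta$ and $2^i<g_Q\le2^{i+1}$. The sum in \eqref{chain} is at most $4\sum_i2^i\sum_{Q\in\cS_i}\ell(Q)\one_Q(y)$. We may therefore take $a_Q=C2^i\ell(Q)$ for $Q\in\cS_i$, and $a_Q=0$ for all other cubes. Since the cubes of each $\cS_i$ are disjoint,
\[
\sum_Qa_Q^p\ell(Q)^{d-p}\le C\sum_i2^{ip}|\{Mg>c2^i\}|\le C\|g\|_p^p.\qedhere
\]
\end{proof}

The third lemma is the main step. It says that, near a point where $b$ is small on average, large values of $b$ come only from cubes that are much smaller than the distance to that point. Its proof starts from Maz'ya's truncation method \cite{Maz}.

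\begin{lemma}\label{lem-main}
There is an integer $\kappa=\kappa(d)\ge1$ with the following property. Let $b\in X^p_{loc}$ be Borel, with values in $[0,\infty)$ and $\int|Db|^p<\infty$. Let $\Lambda>0$ and let $G$ be a measurable set such that
\begin{equation}\label{H}
b_{B(x,r)}\le\Lambda r\quad\text{for all }x\in G,\ r>0.
\end{equation}
Then there exist a Borel null set $Z$ and functions $f_{m,l}\ge0$ $(m,l\in\Z)$, constant on each cube of $\cD_l$, such that the numbers $c_{m,l}=2^{m+l}\|f_{m,l}\|_p$ satisfy
\begin{equation}\label{energy}
\sum_{m,l}c_{m,l}^p\le C\Lambda^{-p}\int|Db|^p,
\end{equation}
and such that
\begin{equation}\label{major}
\sum_{j>(m+k)/(2d)}f_{m,k+j}(x+h)\ge1
\end{equation}
whenever $x\in G$, $h\in A_k$, $m+k\ge2\kappa$, $x+h\notin Z$, and $b(x+h)>\Lambda2^m$.
\end{lemma}

\begin{proof}
We may take $\Lambda=1$. Let $w_m=\min\{1,(2^{1-m}b-1)_+\}$. The chain rule, or the coarea formula if $p=1$, gives
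\begin{equation}\label{trunc}
\sum_m2^{mp}\int|Dw_m|^p\le2^p\int|Db|^p.
\end{equation}
Let $x\in G$, $h\in A_k$, and $x+h\in Q\in\cD_l$. Then $Q\subset B(x,C2^{-\min\{k,l\}})$. Since $w_m\le2^{1-m}b$, \eqref{H} yields
\begin{equation}\label{mean}
(w_m)_Q\le C_1\,2^{-m-\min\{k,l\}+d(l-k)_+},\qquad C_1=C_1(d).
\end{equation}
Choose $\kappa\ge1$ with $C_12^{-\kappa}<\theta$. Apply Lemma~\ref{lem-cap} to $w_m$ in every $P\in\cD_{\kappa-m}$ with $(w_m)_P\le\theta$. Call the resulting numbers $a^m_Q$, extend them by zero to the remaining cubes, and set $f_{m,l}=\sum_{Q\in\cD_l}a_Q^m\one_Q$. Let $Z$ contain all the exceptional null sets. We have
\[
c_{m,l}^p=2^{mp}\sum_{Q\in\cD_l}(a_Q^m)^p\ell(Q)^{d-p},
\]
so \eqref{energy} follows from \eqref{trunc}.

Now let $x,h,m,k$ be as in \eqref{major}. For $\kappa-m\le l\le k+(m+k)/(2d)$, the right side of \eqref{mean} is at most $C_12^{-\kappa}<\theta$. The case $l=\kappa-m$ shows that Lemma~\ref{lem-cap} was applied in the cube of $\cD_{\kappa-m}$ containing $x+h$. As $w_m(x+h)=1$, we get $\sum_lf_{m,l}(x+h)\ge1$. The same bound shows that the terms with $l\le k+(m+k)/(2d)$ vanish.
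\end{proof}

We shall apply Lemma~\ref{lem-main} to the error in the classical Lipschitz approximation. Given $u\in X^p$ and $\lambda>0$, let $G$ be the set of Lebesgue points of $u$ at which $M(|Du|)\le\lambda$. Then
\begin{equation}\label{Gc}
|\R^d\setminus G|\le C\lambda^{-p}\int|Du|^p.
\end{equation}
By Poincar\'e's inequality, $|u-u(x)|_{B(x,r)}\le C\lambda r$ for $x\in G$ and $r>0$. Hence $u$ agrees on $G$ with a $C\lambda$-Lipschitz function $v$, and $\nabla v=\nabla u$ a.e. on $G$. The function $b=|u-v|$ satisfies \eqref{H} with $\Lambda=C\lambda$, and
\begin{equation}\label{Db}
|Db|\le2|Du|+C\lambda\one_{\R^d\setminus G},\qquad\int|Db|^p\le C\int|Du|^p.
\end{equation}
For a.e. $x$, the mean of $|u(y)-u(x)-\nabla u(x)\cdot(y-x)|$ over $B(x,r)$ is $o(r)$ \cite[Section 6.1]{EG}. The same holds for $v$, so
\begin{equation}\label{small}
b_{B(x,r)}=o(r)\quad\text{as }r\to0,\text{ for a.e. }x\in G.
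\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}, part 1]
The $\mu_n$ are carried by the closed unit ball, so a cutoff reduces us to $u\in X^p$. Put $C_0=4^{\kappa+1}$. We claim that, for any $b,G,\Lambda$ as in Lemma~\ref{lem-main}, the functions
\[
T_n(x)=\int_{\{h:\ b(x+h)>C_0\Lambda|h|\}}\frac{b(x+h)^p}{|h|^p}\,d\mu_n(h)
\]
satisfy
\begin{equation}\label{claim}
\int_G\sup_nT_n\le C\int|Db|^p\qquad\text{and}\qquad T_n\to0\ \text{ a.e. on }G.
\end{equation}

Grant this for the moment, and take $G,v,b,\Lambda$ from the Lipschitz approximation. On $G$ we have $D_{n,p}(u)\le C\lambda^p+CT_n$. With \eqref{Gc}, \eqref{Db}, and \eqref{claim}, this gives the weak type inequality.

For $\eps,r_0>0$, let $G'$ be the set of $x\in G$ such that $b_{B(x,r)}\le\eps r$ for all $r\le r_0$. The triple $\min\{b,\eps r_0\}$, $G'$, $\eps$ satisfies \eqref{H}. Applying \eqref{claim} to it, and using \eqref{moll} to discard $|h|\ge r_0/C_0$, we find
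\[
\mu_n(\{h:b(x+h)>C_0\eps|h|\})\to0\quad\text{for a.e. }x\in G'.
\]
On the other hand,
\[
\int\frac{b(x+h)^p}{|h|^p}\,d\mu_n\le(C_0\eps)^p+(C_0\Lambda)^p\mu_n(\{h:b(x+h)>C_0\eps|h|\})+T_n(x).
\]
Let $n\to\infty$, then $r_0\to0$, then $\eps\to0$. By \eqref{small},
\begin{equation}\label{bzero}
\lim_{n\to\infty}\int\frac{b(x+h)^p}{|h|^p}\,d\mu_n(h)=0\quad\text{for a.e. }x\in G.
\end{equation}
The Lipschitz function $v$ satisfies \eqref{P} wherever it is differentiable. Thus $u$ satisfies \eqref{P} a.e. on $G$, and we let $\lambda\to\infty$.

We now prove \eqref{claim}. Set $e_{n,m,k}(x)=\mu_n(\{h\in A_k:b(x+h)>\Lambda2^m\})$. Splitting according to the sizes of $|h|$ and $b(x+h)$ gives
\begin{equation}\label{Tn}
T_n\le(4\Lambda)^p\sum_{k\ge0,\ m+k\ge2\kappa}2^{(m+k)p}e_{n,m,k}.
\end{equation}
Fix $m,k$ in this sum and write $i=m+k$. For a.e. $x$ we have $\mu_n(Z-x)=0$ for all $n$. Hence \eqref{major}, Lemma~\ref{lem-scale}, and \eqref{suff} give
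\[
2^i\Big(\int_G\sup_ne_{n,m,k}\Big)^{1/p}
\le2^i\sum_{j>i/(2d)}[f_{m,k+j}]_k
\le C\sum_{j>i/(2d)}\frac{c_{m,k+j}}{1+j}
\le C\sum_{J\ge i}\frac{c_{m,J-m}}{J}.
\]
In the last step we put $J=i+j$ and used $J<(2d+1)j$. The dual Hardy inequality \cite[Theorem 331]{HLP} states that, for $\alpha_J\ge0$,
\[
\sum_{i\ge1}\Big(\sum_{J\ge i}\frac{\alpha_J}{J}\Big)^p\le p^p\sum_{J\ge1}\alpha_J^p;
\]
it is an identity when $p=1$. Summing first over $k$ and then over $m$, we deduce from \eqref{energy} that
\begin{equation}\label{sum}
\Lambda^p\int_G\ \sum_{k\ge0,\ m+k\ge2\kappa}2^{(m+k)p}\sup_ne_{n,m,k}\le C\int|Db|^p.
\end{equation}
This proves the inequality in \eqref{claim}. Each term in \eqref{Tn} tends to $0$ as $n\to\infty$, since $\mu_n(A_k)\to0$. By \eqref{sum}, dominated convergence applies to the series for a.e. $x\in G$.
\end{proof}

\begin{remark}\label{rem-radial}
Let $p=1$ and suppose that $\mu_n(Q\cap A_k)\le C2^{-j(d-1)}\mu_n(A_k)$ for $Q\in\cD_{k+j}$, as is true for radial mollifiers. Then \eqref{major} and \eqref{Tn} give, a.e. on $G$,
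\[
T_n\le C\Lambda\sum_k\mu_n(A_k)\,M(F_k),\qquad F_k=\sum_m\sum_{l>k}2^{m+l}f_{m,l}.
\]
By \eqref{energy}, $F_k$ decreases to $0$ in $L^1$, so $M(F_k)$ is finite and decreases to $0$ a.e. Hence $T_n\to0$ a.e. on $G$, and $(P_1)$ follows as before. This recovers \cite[Theorem 2]{BN}.
\end{remark}

\section{Dominated convergence}\label{sect-dom}

\begin{proof}[Proof of Proposition~\ref{pro1}]
Choose $s<p$ and $K$ with $N_j\le K2^{js}$. Let $g=|\nabla u|$, let $\cS_i$ be the family of maximal dyadic cubes with $g_Q>2^i$, and set
\[
F_l=\sum_{i\in\Z}2^i\sum_{P\in\cS_i\cap\cD_l}\one_P.
\]
A sum of distinct powers of $2$ is at most twice its largest term. Therefore
\begin{equation}\label{Fl}
\sum_l\|F_l\|_p^p\le C\sum_i2^{ip}|\{Mg>c2^i\}|\le C\|g\|_p^p.
\end{equation}
Let $x$ and $y=x+h$ be Lebesgue points of $u$, with $h\in A_k$. Poincar\'e's inequality and the bound $g_Q\le\sum_{2^i<g_Q}2^i$ give
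\begin{align*}
|u(y)-u(x)|&\le C2^{-k}Mg(x)+C\sum_{Q\ni y,\ \ell(Q)\le2^{-k}}\ell(Q)g_Q\\
&\le C2^{-k}Mg(x)+C\sum_i\ \sum_{y\in P\in\cS_i}2^i\min\{2^{-k},\ell(P)\}.
\end{align*}
If $y\in P\in\cS_i$ and $\ell(P)\ge2^{-k}$, then $2^i\le CMg(x)$. Thus
\[
\frac{|u(x+h)-u(x)|}{|h|}\le CMg(x)+C\sum_{j\ge1}2^{-j}F_{k+j}(x+h).
\]
By Lemma~\ref{lem-scale},
\[
\int\sup_nD_{n,p}(u)\le C\|Mg\|_p^p+C\sum_k\Big(\sum_{j\ge1}2^{-j(1-s/p)}\|F_{k+j}\|_p\Big)^p.
\]
Young's inequality for sequences and \eqref{Fl} bound the right side by $C\|g\|_p^p$.
\end{proof}

\section{Divergence almost everywhere and optimality}\label{sect-div}

A \emph{test pair} $(\phi,E)$ consists of a compactly supported Lipschitz function $\phi\ge0$ and a Borel set $E\subset[-2,2]^d$ of positive measure. Put
\[
\cE(\phi)=\int(\phi^p+|\nabla\phi|^p)+|\supp\phi|,
\qquad
\cE'(\phi)=(1+\|\phi\|_\infty+\|\nabla\phi\|_\infty)^p|\supp\phi|.
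\]
The next lemma uses random translations, as in Stein's maximal principle \cite{St1}.

\begin{lemma}\label{lem-div}
Let $(\phi_L,E_L)_{L\ge1}$ be test pairs with $\cE(\phi_L)/|E_L|\to0$. After passing to a subsequence and relabeling, there is a lower semicontinuous $u\in W^{1,p}(\R^d)$ with the following property. For a.e. $x$, there exist $C_x<\infty$ and points $x_L\in E_L$ such that
\begin{equation}\label{lower}
u(x+h)-u(x)\ge L\phi_L(x_L+h)-C_x|h|\quad\text{for all }h\text{ and all large }L.
\end{equation}
If $\cE'(\phi_L)/|E_L|\to0$, one can also arrange that $\nabla u\in L^{p,1}$. If each pair satisfies
\begin{equation}\label{test}
\sup_n\int\frac{\phi(x+h)^p}{|h|^p}\,d\mu_n(h)\ge1\quad\text{for all }x\in E,
\end{equation}
then $u$ satisfies \eqref{div}.
\end{lemma}

\begin{proof}
Fix $L$ and a test pair $(\phi,E)$. If $z$ is uniformly distributed in $[-L-2,L+2]^d$, each point of $[-L,L]^d$ lies in $E+z$ with probability $|E|/(2L+4)^d$. By independent sampling, we find at most $C_L/|E|$ translates $E+z_i$ that cover $[-L,L]^d$ up to measure $2^{-L}$. The function $u_L=L\max_i\phi(\cdot-z_i)$ satisfies
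\[
\cE(u_L)\le L^pC_L\,\cE(\phi)/|E|,\qquad\|\nabla u_L\|_{L^{p,1}}^p\le CL^pC_L\,\cE'(\phi)/|E|.
\]
Choose the pair so far along the sequence that $\|u_L\|_{W^{1,p}}$ and $|\supp u_L|$ are at most $2^{-L}$, and likewise $\|\nabla u_L\|_{L^{p,1}}$ under the assumption on $\cE'$. Set $u=\sum_Lu_L$.

By the Borel--Cantelli lemma, for a.e. $x$ there is $L_0$ such that, for each $L\ge L_0$, we have $u_L(x)=0$ and $x$ lies in one of the chosen translates of $E_L$. Since $\sum_{L<L_0}u_L$ is Lipschitz and all $u_L\ge0$, we obtain \eqref{lower}.

Under \eqref{test}, it follows that $\sup_nD_{n,p}(u)(x)^{1/p}\ge L-C_x$ for all large $L$. Each $D_{n,p}(u)$ is finite a.e., because its integral is at most $\|\nabla u\|_p^p$. This gives \eqref{div}.
\end{proof}

From now on $\psi_\delta(x)=\min\{1,(2-|x|/(\sqrt d\,\delta))_+\}$.

\begin{proof}[Proof of Theorem~\ref{thm2}, part 2]
Suppose that \eqref{nec} fails. Given $\gamma\ge1$, there exist $k,j$ such that the numbers $m_Q=\sup_n\mu_n(Q\cap A_k)$, $Q\in\cD_{k+j}$, have sum at least $\gamma(1+j)2^{jp}$. At most $C2^{jd}$ of them are nonzero. List them as $m_1\ge m_2\ge\cdots$, with corresponding cubes $Q_1,Q_2,\dots$. Comparison with the harmonic series gives an index $i$ such that $im_i\ge c\gamma2^{jp}$. Put
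\[
\delta=2^{-k-j},\qquad\phi=2^{-k}m_i^{-1/p}\psi_\delta,\qquad E=-(Q_1\cup\dots\cup Q_i).
\]
Since $\psi_\delta(x+h)=1$ when $-x$ and $h$ lie in the same cube, \eqref{test} holds. Moreover,
\[
\cE(\phi)\le C2^{jp}m_i^{-1}\delta^d\le C|E|/\gamma.
\]
Let $\gamma\to\infty$ and apply Lemma~\ref{lem-div}.
\end{proof}

Both remaining examples are assembled from \emph{blocks}. For each large $L$, the $L$-th block is a finite family of probability measures on $A_0\cup\dots\cup A_L$. We contract it by the factor $2^{-L^2}$ and list the contracted blocks one after another. This produces a sequence of mollifiers in which different blocks occupy different annuli. We assume that $p<d$ and set
\[
\alpha=(1-p/d)/4,\qquad I=\lfloor\alpha L\rfloor.
\]

\begin{proof}[Proof of Theorem~\ref{thm2}, part 3]
We may assume that $(\omega_j)$ is non-decreasing. Let $\gamma=\min\{L,\omega_I\}$, and let $s$ be the largest integer with $2^{sd}\le\gamma L^{-p}2^{Lp}$. For large $L$ we have $0\le s\le(1-4\alpha)L$. Hence, for $1\le k\le I$, we can choose a dyadic cube $P_k\subset A_k$ of side $2^{s-L}$.

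We use two complementary Cantor sets. Choose sets $\Pi_1,\dots,\Pi_L\subset\{1,\dots,d\}$ with $\#\Pi_1+\dots+\#\Pi_l=\lfloor pl\rfloor$ for every $l$. Let $\Gamma$ be the set of sums $\sum_{l=1}^L2^{-L-l}e_l$, where $e_l\in\{0,1\}^d$ is supported in $\Pi_l$. Define $\Gamma'$ in the same way using the complements of the $\Pi_l$. For $0\le l\le L$, these sets meet $2^{\lfloor pl\rfloor}$ and $2^{dl-\lfloor pl\rfloor}$ cubes of $\cD_{L+l}$, respectively, and
\begin{equation}\label{tile}
\Gamma+\Gamma'=4^{-L}\Z^d\cap[0,2^{-L})^d.
\end{equation}
Let $\mathcal Q_k$ be the family of cubes $z+\xi+[0,4^{-L})^d$ with $z\in2^{-L}\Z^d\cap P_k$ and $\xi\in\Gamma$. The block consists of the measures
\[
2^{-kp}\eta_Q+(1-2^{-kp})\eta,\qquad1\le k\le I,\quad Q\in\mathcal Q_k,
\]
where $\eta_Q$ and $\eta$ are smooth probability measures on $Q$ and $A_0$.

We first bound the sums in \eqref{N}. The sum for $A_0$ is at most $1$. For $1\le k\le I$, it is at most $2^{-kp}$ times the number of cubes of $\cD_l$ meeting $\bigcup\mathcal Q_k$, where $l=\min\{k+j,2L\}$. This number is $1$ if $l\le L-s$. Otherwise $j\ge I$, and the number is at most $2^{sd+p(l-L)}$. In that case the sum is at most
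\[
\gamma L^{-p}2^{(l-k)p}\le C\omega_j(1+j)^{-p}2^{jp},
\]
because $l-k\le\min\{j,2L\}$ and $2^j/(1+j)$ is non-decreasing. So $N_j$ obeys the required bound.

Next, let $F=-\Gamma'+[-4^{-L},4^{-L}]^d$ and
\[
\phi=\frac1L\sum_{l=1}^L\big(1-2^{L+l}\dist(\cdot,F)\big)_+,\qquad E=-(P_1\cup\dots\cup P_I).
\]
If $x\in-P_k$, then by \eqref{tile} there is $Q\in\mathcal Q_k$ with $x+Q\subset F$. Since $\phi=1$ on $F$, \eqref{test} holds for the block. The set $F_l=\{\dist(\cdot,F)\le2^{-L-l}\}$ has measure at most $C2^{-dL-pl}$, and $|\nabla\phi|\le2L^{-1}\max_l2^{L+l}\one_{F_l}$ a.e. It follows that
\[
\cE(\phi)\le CL^{1-p}2^{L(p-d)},\qquad|E|=I2^{(s-L)d}\ge c\gamma L^{1-p}2^{L(p-d)}.
\]
When the block is contracted by $r=2^{-L^2}$, replace $(\phi,E)$ by $(r\phi(\cdot/r),rE)$. This preserves \eqref{test} and does not increase $\cE(\phi)/|E|$. As $\gamma\to\infty$ with $L$, Lemma~\ref{lem-div} applies.
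\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}, part 4]
For $I<i\le2I$, let $s_i=\lfloor(L+i)p/d\rfloor\le(1-2\alpha)L$. For large $L$, choose disjoint dyadic cubes $P_i\subset A_0$ of side $2^{s_i-L}$, and put $S_i=2^{-L}\Z^d\cap P_i$. Fix a unit vector $e$. The block consists of the measures
\[
2^{-ip}\delta_h+(1-2^{-ip})\delta_e,\qquad I<i\le2I,\quad h\in S_i.
\]
Then $N_L\ge\sum_i2^{-ip}\#S_i\ge cL2^{Lp}$.

To prove $(P_p)$, it suffices to verify \eqref{bzero} for the $b,G,\Lambda$ of the Lipschitz approximation. The atoms at $2^{-L^2}e$ are covered by the proof of part 1, since the corresponding Dirac masses have $N_j=1$.

For the other atoms, let $\beta_j$ be the number of cubes of $\cD_j$ meeting $S_i$. We have $\beta_j\le\max\{1,2^{(L+i)p-d(L-j)_+}\}$. Because $p<d$,
\[
\sum_{j\ge0}\beta_j^{1/p}2^{-i-j}\le C.
\]
Fix an integer $t\ge1$, and put $k=L^2$ and $m=i-k-t$. For large $L$ we have $m+k\ge2\kappa$. Apply \eqref{major}, and Lemma~\ref{lem-scale} with $\mathcal F=\{\delta_h:h\in2^{-k}S_i\}$. This gives
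\[
\Big|\Big\{x\in G:\max_{h\in2^{-k}S_i}b(x+h)>\Lambda2^m\Big\}\Big|
\le C\Big(\sum_j\beta_j^{1/p}2^{t-i-j}c_{m,k+j}\Big)^p
\le C2^{tp}\sum_lc_{m,l}^p.
\]
Distinct pairs $(L,i)$ give distinct values of $m$, so these measures are summable by \eqref{energy}. Consequently, for a.e. $x\in G$ and all large $L$,
\[
2^{-ip}\,\frac{b(x+h)^p}{|h|^p}\le(2^{1-t}\Lambda)^p\quad\text{for }I<i\le2I,\ h\in2^{-k}S_i.
\]
Since $t$ is arbitrary, \eqref{bzero} follows.
\end{proof}

\section{Differentiability along a set}\label{sect-set}

For $p>1$ we use the norm $\|g\|_{L^{p,1}}=\int_0^\infty|\{|g|>t\}|^{1/p}dt$. For $p=1$ this symbol stands for the total variation of a measure. Let $\mathcal H^s_\infty$ denote Hausdorff content. The following estimate is known \cite{MZ,KK}; we indicate its proof in the form we need.

\begin{lemma}\label{lem-content}
Let $1\le p\le d$, let $P$ be a cube, and let $w\in Y^p$ satisfy $0\le w\le1$ and $w_{3P}\le1/2$. Then $F=\{y\in P:w^+(y)=1\}$ satisfies
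\[
\mathcal H^{d-p}_\infty(F)\le C\|Dw\|_{L^{p,1}(3P)}^p.
\]
\end{lemma}

\begin{proof}
Frostman's lemma \cite[Theorem 8.8]{Mat} gives a measure $\nu$ on the Borel set $F$ with $\nu(B(y,r))\le r^{d-p}$ for all balls and $\nu(F)\ge c\mathcal H^{d-p}_\infty(F)$. If $p=d$ and $F\neq\emptyset$, a Dirac mass will do.

For $p=1$, the Meyers--Ziemer inequality \cite{MZ} states that $\int f^+d\nu\le C\int|Df|$ for all compactly supported $f\ge0$ in $BV$. Apply it to $f=\chi|w-w_{3P}|$, where $\chi$ is a standard cutoff in $3P$ equal to $1$ on $2P$. Since $f^+\ge1/2$ on $F$, Poincar\'e's inequality gives the result.

For $p>1$ we have $d\ge2$. If $y\in F$ and the integral below is finite, Poincar\'e's inequality on balls shrinking to $y$ shows that $w$ has a Lebesgue value at $y$. This value must be $1$, and telescoping gives
\[
\frac12\le1-w_{3P}\le C\int_{3P}|\nabla w(z)|\,|y-z|^{1-d}\,dz.
\]
Hence $\nu(F)\le C\int_{3P}|\nabla w|\,U$, where $U(z)=\int|y-z|^{1-d}d\nu(y)$. Splitting at $|y-z|=r$, as in Hedberg's argument, we get $U\le C(rM\nu+r^{1-p})$ for all $r>0$. Thus $U\le C(M\nu)^{1/p'}$ and $\|U\|_{L^{p',\infty}}\le C\nu(F)^{1/p'}$, where $p'=p/(p-1)$. H\"older's inequality in Lorentz spaces concludes the argument.
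\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Assume (b). We may suppose that $u$ has compact support. Let $G,v,b$ come from the Lipschitz approximation. By \eqref{Gc} and \eqref{Db}, $\|Db\|_{L^{p,1}}<\infty$. Since $|u^\pm-v|\le b^+$ everywhere, it is enough to show that, for a.e. $x\in G$,
\begin{equation}\label{goal}
b^+(x+h)=o(|h|)\quad\text{as }h\to0,\ h\in S.
\end{equation}

Fix $\eps>0$ and put $w_k=\min\{1,(2^{k+1}b/\eps-1)_+\}$. For each $P\in\cD_k$ with $(w_k)_{3P}\le1/2$, let $F_P=\{y\in P:w_k^+(y)=1\}$. Let $H_k$ be the union of the sets $F_P-(S\cap A_k)$. For large $k$, any $y$, and $\delta\le2\sqrt d\,2^{-k}$, condition (b) gives
\[
|B(y,\delta)-(S\cap A_k)|\le C2^{-kp}\delta^{d-p}.
\]
Larger balls are not needed to compute the content of $F_P$. So, by Lemma~\ref{lem-content}, the outer measure of $H_k$ is at most
\[
C2^{-kp}\sum_{P\in\cD_k}\|Dw_k\|_{L^{p,1}(3P)}^p.
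\]
The sum of these bounds over $k$ is at most $C\eps^{-p}\|Db\|_{L^{p,1}}^p$. For $p=1$ this follows from the coarea formula. For $p>1$, the sets $3P\cap\{\eps2^{-k-1}<b<\eps2^{-k}\}$ have bounded overlap, and Minkowski's inequality gives $\sum_i\|g\one_{E_i}\|_{L^{p,1}}^p\le C\|g\|_{L^{p,1}}^p$ for any such family $(E_i)$. Hence a.e. $x$ belongs to only finitely many $H_k$.

Let $x\in G$ be such a point, satisfying also \eqref{small}. For large $k$ and $h\in S\cap A_k$, the cube $P\in\cD_k$ containing $x+h$ has
\[
(w_k)_{3P}\le C\eps^{-1}2^k\,b_{B(x,C2^{-k})}\le1/2.
\]
Since $x\notin H_k$, we have $w_k^+(x+h)<1$, whence $b^+(x+h)\le\eps2^{-k}\le2\eps|h|$. Letting $\eps\to0$ along a sequence proves \eqref{goal}.

Conversely, suppose that (b) fails. For each $L$ there exist $0<\delta<r<1/L$ and a $\delta$-separated set $T\subset S\cap B(0,r)$ with $\#T\ge L(r/\delta)^p$. Put $\phi_L=r\psi_\delta$ and $E_L=-T+B(0,\delta/2)$. Then
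\[
\cE'(\phi_L)\le C(r/\delta)^p\delta^d\le C|E_L|/L.
\]
For every $y\in E_L$ there is $h\in T$ with $\phi_L(y+h)=r\ge|h|$. Let $u\in Y^p$ be given by Lemma~\ref{lem-div}. Lower semicontinuity gives $u^-\ge u$, so \eqref{lower} yields
\[
\limsup_{h\to0,\ h\in S}\frac{u^-(x+h)-u(x)}{|h|}=+\infty\quad\text{for a.e. }x.
\]
Thus (a) fails.
\end{proof}

\section{Miscellaneous applications}\label{sect-misc}

We shall use the fact that a ray issuing from $0$ meets at most $C2^j$ of the sets $Q\cap A_k$, $Q\in\cD_{k+j}$.

\subsection{On anisotropic mollifiers}

\begin{proposition}\label{pro-aniso}
Property $(P_p)$ holds for every $p\ge1$ for each of the following sequences of mollifiers.
\begin{enumerate}
\item In polar coordinates, $d\mu_n=\rho_n(r)r^{d-1}dr\,d\sigma$, where each $\rho_n$ is non-increasing and $\sigma$ is any probability measure on $\mathbb S^{d-1}$.
\item $d\mu_n=\eps_n^{-d}\rho(h/\eps_n)\,dh$, where $1\ge\eps_n\to0$ and $\rho$ is a probability density on $B(0,1)$ with $\int\rho\log(2+\rho)<\infty$.
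\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $\rho_n(r)r^d\le d$. All the $\mu_n$ are then dominated by the single measure $(d/r)\,dr\,d\sigma$, so $N_j\le d\log2$.

In the second case, fix $j$ and split $\rho$ at the height $2^{j/2}$. The dilates of the lower part are bounded by $2^{j/2}|h|^{-d}$ and contribute at most $C2^{j/2}$ to $N_j$. A dilate of the upper part gives $Q\cap A_k$ no more mass than the upper part gives the union of the rays meeting $Q\cap A_k$. Therefore
\[
N_j\le C2^{j/2}+C2^j\int_{\{\rho>2^{j/2}\}}\rho\le C_\rho\frac{2^j}{1+j}.
\]
In both cases \eqref{suff} holds for every $p\ge1$.
\end{proof}

\begin{remark}
Case 1 includes the fractional kernels $\rho_n(r)=\eps_nr^{\eps_n-d}\one_{(0,1)}(r)$. If $\sigma$ has density $\Omega$, the method of \cite{BN} would require, for $p=1$, a weak type $(1,1)$ bound for the rough maximal operator with kernel $\Omega$. The theorem of Christ and Rubio de Francia \cite{CR} supplies this for $\Omega\in L\log L$; here no assumption on $\sigma$ is needed. In case 2, the same count gives $N_j\le C2^j$ for every $\rho$, so the logarithmic condition is superfluous when $p>1$. We do not know whether it can be removed when $p=1$ and $d\ge2$.
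\end{remark}

\subsection{The finite difference case}

For $0<\eps\le r\le1$, let $\mu_{\eps,r}$ be the uniform probability measure on $\{h\in\eps\Z^d:0<|h|\le r\}$.

\begin{proposition}
Let $d\ge2$. Property $(P_p)$ holds for all sequences $(\mu_{\eps_n,r_n})$ with $r_n\to0$ if and only if $p>1$.
\end{proposition}

\begin{proof}
Let $Q\in\cD_{k+j}$ and $\mu_{\eps,r}(Q\cap A_k)>0$, so that $r>2^{-k-1}$. If $\eps\le2^{-k-j}$, then $\mu_{\eps,r}(Q)\le C2^{-jd}$. Otherwise $Q$ contains just one lattice point $\eps z$. It satisfies $|z|\le2^j$ and carries mass at most $C|z|^{-d}$. Hence
\[
N_j\le C+C2^j\sum_{0<|z|\le2^j}|z|^{-d}\le C(1+j)2^j,
\]
and Theorem~\ref{thm1} gives $(P_p)$ for $p>1$.

Now let $p=1$. Primitive vectors have positive density in $\Z^d$. So, for each $L$, there is a finite set $V$ of them with $\sum_{z\in V}|z|^{-d}\ge L$. Put $R=1/L$ and take $\delta>0$ small. Consider the finitely many measures $\mu_{r/|z|,\,r}$ with $z\in V$, $r\in\delta\Z$, and $0<r\le R|z|^{-d}$. Each gives mass at least $c_0|z|^{-d}$ to the point $h=rz/|z|$, where $c_0=c_0(d)>0$.

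Let $E$ be the union of the balls $B(-h,\delta)$ over these points, and let $\phi=c_0^{-1}R\psi_\delta$. Then \eqref{test} holds. The rays through the vectors of $V$ are distinct, so for small $\delta$,
\[
|E|\ge cLR\delta^{d-1},\qquad\cE(\phi)\le CR\delta^{d-1}.
\]
List these measures for $L=1,2,\dots$ and apply Lemma~\ref{lem-div}.
\end{proof}

\subsection{On subsequences}

\begin{proposition}
Every sequence of mollifiers has a subsequence that satisfies $(P_p)$ for all $p\ge1$. The subsequence does not depend on $u$.
\end{proposition}

\begin{proof}
By \eqref{moll}, we can choose increasing sequences $(n_l)_{l\ge1}$ and $(k_l)_{l\ge1}$ such that $\mu_{n_l}$ gives mass at least $1-2^{-l}$ to $\bigcup_{k_l\le k<k_{l+1}}A_k$. Then $\sum_l\mu_{n_l}(A_k)\le2$ for every $k$. The subsequence therefore has $N_j\le2$, and Theorem~\ref{thm1} applies.
\end{proof}

\end{document}
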